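\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm-nonum}{Theorem}
\newtheorem*{prop-nonum}{Proposition}
\newtheorem*{cor-nonum}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hdim}{\dim_{\mathrm H}}
\newcommand{\pdim}{\dim_{\mathrm P}}
\newcommand{\ubdim}{\overline{\dim}_{\mathrm B}}
\newcommand{\lbdim}{\underline{\dim}_{\mathrm B}}
\newcommand{\ddim}{\dim_{\uparrow}}
\DeclareMathOperator{\Dim}{Dim}

\begin{document}

\title{The packing dimension of extensions of lines and planes}
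\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\subseteq\R^n$ and let $F$ be the union of the $k$-planes that meet $E$ in a set of Hausdorff dimension $k$. We deduce from the Kakeya maximal estimate that $\pdim F\le\pdim E$ for all $1\le k<n$, which was known for $k=n-1$, and we find the exact condition on the slices under which this holds. In $\R^2$, we use effective methods to show that extending $s$-dimensional subsets of lines raises packing dimension by at most $\frac32(1-s)$. This is optimal for every $s\ge\frac13$. We also show that the sharp Hausdorff dimension bound for such extensions is false for packing dimension.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $n\ge2$ and write $\mathcal A(n,k)$ for the set of affine $k$-planes in $\R^n$. For $E\subseteq\R^n$ and $s\in(0,1]$, Bushling and Fiedler \cite{BF} consider the \textbf{$s$-Hausdorff extension}
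\[
L_s^{\rm H}(E):=\bigcup\big\{\ell\in\mathcal A(n,1):\hdim(E\cap\ell)\ge s\big\},
\]
as well as the \textbf{$s$-packing extension} $L_s^{\rm P}(E)$, which has packing dimension $\pdim$ in place of Hausdorff dimension $\hdim$. When $E$ is a union of line segments, $L_1^{\rm H}(E)$ contains the \textbf{lineal extension} $\mathbf L(E)$, the union of the lines carrying a segment of $E$. Keleti \cite{Keleti} conjectured that $\hdim\mathbf L(E)=\hdim E$. The main result of \cite{BF} is a planar analogue for packing dimension.

\begin{thm}[Bushling--Fiedler \cite{BF}]\label{thm:BF}
If $E\subseteq\R^2$, then $\pdim L_1^{\rm H}(E)\le\pdim E$.
\end{thm}

Fiedler \cite{Fiedler} has since proved the same for hyperplanes in $\R^n$. For lines in $\R^n$ with $n\ge3$, the bound in \cite{BF,Fiedler} is $2\pdim E-1$. We extend Theorem \ref{thm:BF} first to all dimensions and codimensions, and then to all $s$.

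\subsection{Extension in \texorpdfstring{$\R^n$}{Rn}}

The right way to measure the slices turns out to be a dimension studied by Zindulka \cite{Zindulka}. Let $\lbdim$ denote lower box dimension.

\begin{defn}
The \textbf{directed lower packing dimension} of $S\subseteq\R^n$ is
\[
\ddim S:=\inf\Big\{\sup_j\lbdim S_j: S_1\subseteq S_2\subseteq\cdots\text{ are bounded and }\bigcup_jS_j=S\Big\}.
\]
For $1\le k<n$ and $s\in(k-1,k]$, let
\[
L_{k,s}(E):=\bigcup\big\{V\in\mathcal A(n,k):\ddim(E\cap V)\ge s\big\}.
\]
\end{defn}

This dimension is monotone and satisfies $\hdim S\le\ddim S\le\pdim S$. In particular, $L_s^{\rm H}(E)\subseteq L_{1,s}(E)$.

\begin{thm}\label{thm:main}
Let $1\le k<n$, $s\in(k-1,k]$, and $E\subseteq\R^n$. Then
\[
\pdim L_{k,s}(E)\le\pdim E+n(k-s).
\]
In particular, if $E$ is a union of $1$-Hausdorff-dimensional subsets of lines, then $\pdim L_1^{\rm H}(E)=\pdim E$, and if $E$ is a union of line segments, then $\pdim\mathbf L(E)=\pdim E$.
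\end{thm}

The proof is short, but it rests on the Kakeya maximal estimate, which became available in all dimensions only this year. In \S\ref{ss:inputs} we state that estimate and say which cases need it. The same argument gives the generalized Kakeya conjecture for packing dimension, proved for $n=2$ in \cite{BF}.

\begin{cor}\label{cor:kakeya}
Let $E\subseteq\R^n$, let $s\in(0,1]$, and let $D$ be the set of directions of the lines $\ell$ with $\ddim(E\cap\ell)\ge s$. If $D\ne\varnothing$, then $\pdim D+1\le\pdim E+n(1-s)$.
\end{cor}

When $s=k$, the hypothesis on the slices cannot be weakened at all.

\begin{prop}\label{prop:iff}
Let $1\le k<n$ and $\varnothing\ne X\subseteq\R^k$. Then $\ddim X=k$ if and only if
\[
\pdim\bigcup_{\iota\in\mathcal I}\iota(\R^k)=\pdim\bigcup_{\iota\in\mathcal I}\iota(X)
\]
for every family $\mathcal I$ of isometric embeddings of $\R^k$ in $\R^n$.
\end{prop}

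\subsection{Extension of \texorpdfstring{$s$}{s}-dimensional sets in \texorpdfstring{$\R^2$}{R2}}

In the plane, Theorem \ref{thm:main} allows an increase of $2(1-s)$. A different method does better.

\begin{thm}\label{thm:plane}
Let $s\in(0,1]$, let $E\subseteq\R^2$ satisfy $L_s^{\rm H}(E)\ne\varnothing$, and put $w=\pdim E-s$. Then
\begin{equation}\label{eq:plane1}
\pdim L_s^{\rm H}(E)\le1+\frac{2w}{1+s}.
\end{equation}
If $w<s/2$, then moreover
\begin{equation}\label{eq:plane2}
\pdim L_s^{\rm H}(E)\le1+\frac{sw}{s-(1-s)w}.
\end{equation}
In particular, $\pdim L_s^{\rm H}(E)\le\pdim E+\frac32(1-s)$.
\end{thm}

At $s=1$ this is Theorem \ref{thm:BF}. As $s\to0$, \eqref{eq:plane1} tends to the bound $2\pdim E+1$ proved in \cite{BF} for the union of all lines containing two points of $E$. To discuss sharpness, let
\[
\Delta_n(s):=\sup_{E\subseteq\R^n}\big(\pdim L_s^{\rm H}(E)-\pdim E\big).
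\]

\begin{thm}\label{thm:sharp}
Let $s\in(0,1)$.
\begin{enumerate}[label={\normalfont\textbf{\alph*.}}]
\item If $s\ge\frac13$, then $\Delta_2(s)=\frac32(1-s)$, and the supremum is attained.
\item If $s<\frac13$, then $2-u_s\le\Delta_2(s)\le\frac32(1-s)$, where
\[
u_s=\tfrac14\big(1+2s+\sqrt{1+12s+4s^2}\big).
\]
\item If $n\ge3$, then $\frac{n+1}2(1-s)\le\Delta_n(s)\le n(1-s)$.
\item If $1\le u<\frac{1+3s}2$ and $w=u-s$, then there is a compact $E\subset\R^2$ with
\[
\pdim E\le u\quad\text{and}\quad\pdim L_s^{\rm H}(E)\ge1+\frac{(1+s)w}{1+s-(1-s)w}.
\]
For $s\ge\sqrt2-1$, this lower bound exceeds $\max\{u+1-s,\,2u+1-3s\}$.
\end{enumerate}
\end{thm}

The maximum in part (d) is the sharp bound for $\hdim L_s^{\rm H}(E)$ when $E$ is Borel and $\hdim E=u$ \cite{BF}. Thus the two dimensions behave alike at $s=1$, but not in general. For instance, when $s=\frac12$ and $u=1$, the extension has Hausdorff dimension at most $\frac32$, while its packing dimension can reach $\frac85$. The questions that we leave open are listed in \S\ref{ss:open}.

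\section{Background on extension problems}

\subsection{History and context}

Keleti \cite{Keleti} proved his conjecture in $\R^2$. Falconer and Mattila \cite{FM} and H\'era, Keleti, and M\'ath\'e \cite{HKM} treated large subsets of hyperplanes. Keleti and M\'ath\'e \cite{KM} showed that the conjecture follows from the Kakeya conjecture, so the work of Wang and Zahl \cite{WZ} settled it in $\R^3$. These results concern Hausdorff dimension, and it is explained in \cite{BF} why the reduction in \cite{KM} does not readily carry over to packing dimension. For that dimension, the best bound we know of for full-dimensional subsets of $k$-planes with $k<n-1$ is Fiedler's $2\pdim E-k$ \cite{Fiedler}, which for $k\ge2$ assumes slices of positive measure.

We get around the difficulty by comparing covering numbers at one scale at a time. The comparison is an inequality of Nikodym type, and the projective map that yields it is the one used by Tao \cite{Tao} and Keleti \cite{Keleti}. It is a close relative of the tube doubling theorem of \cite{WZ}, from which the case of line segments in $\R^3$ could also be derived.

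Some input of Kakeya strength is unavoidable. By Keleti's argument, the last statement of Theorem \ref{thm:main} forces a Besicovitch set in $\R^n$ to have packing dimension at least $n-1$. Applying this to Cartesian powers raises the bound to $n$.

Theorem \ref{thm:plane} rests instead on the Furstenberg set estimate of Ren and Wang \cite{RW}. The method of applying that estimate on separate blocks of scales is due to Orponen and Shmerkin. Indeed, \eqref{eq:plane1} is a counterpart for packing dimension of \cite[Theorem 1.4]{OS}, and the constant $\frac32$ also appears in the two-ends inequality of Wang and Wu \cite{WW}. Inequality \eqref{eq:plane2} has no single-scale counterpart: it examines $E$ at a finer scale than its extension. Fiedler \cite{Fiedler} makes a similar choice of precisions for unions of hyperplanes.

\subsection{The Kakeya and Furstenberg estimates}\label{ss:inputs}

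A $\delta$-tube is the $\delta$-neighborhood of a unit segment, and $|\cdot|$ denotes volume.

\begin{thm}[Kakeya maximal estimate]\label{thm:K}
For $n\ge2$ and $\eps>0$ there is $c>0$ with the following property. Let $\mathbb T$ be a family of $\delta$-tubes in $\R^n$ with $\delta$-separated directions, and let $Y(T)\subseteq T$ be measurable sets with $|Y(T)|\ge\lambda|T|$. Then
\[
\Big|\bigcup_{T\in\mathbb T}Y(T)\Big|\ge c\,\delta^\eps\lambda^n\sum_{T\in\mathbb T}|T|.
\]
\end{thm}

For $n=2$ this is due to C\'ordoba \cite{Cordoba}. For general $n$ it follows from Sogge's local smoothing conjecture, by way of the Bochner--Riesz and restriction conjectures \cite{Sogge,Tao,Bourgain}. Local smoothing was proved in all dimensions in a recent manuscript of OpenAI \cite{OAI}; see \cite{XWang} for an exposition and \cite{OAI3} for a separate proof of the case $n=3$ of Theorem \ref{thm:K}. These are preprints, and we use them as black boxes.

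The case $s=k$ of Theorem \ref{thm:main} needs only the weaker estimate in which $\lambda^n$ is replaced by $\lambda^{K(\eps)}$. For $n=3$ that estimate is \cite[Theorem 1.2]{WZ}. Theorem \ref{thm:plane} and all of our examples are independent of \cite{OAI,OAI3}.

Now let $\delta=2^{-m}$. A nonempty set $S\subseteq\delta\Z^d\cap[0,1)^d$ is a \textbf{$(\delta,\tau,C)$-set} if $\#(S\cap Q)\le C2^{-\tau j}\#S$ for every dyadic cube $Q$ of side $2^{-j}\ge\delta$. Put
\begin{equation}\label{eq:phi}
\phi_s(\tau):=\min\Big\{\tau,\frac{s+\tau}2,1\Big\}=\tfrac12\min\{\tau,s\}+\tfrac12\min\{\tau,2-s\}.
\end{equation}

\begin{thm}[Ren--Wang \cite{RW}]\label{thm:RW}
For $s\in(0,1]$, $\tau\in(0,2]$, and $\eps>0$ there is $\eta>0$ such that the following holds for all small $\delta=2^{-m}$. Let $\mathcal L\subset[0,1)^2$ be a $(\delta,\tau,\delta^{-\eta})$-set, let $\mathcal Z\subset\delta\Z^2$, and let $M\in\N$. Suppose that for each $(a,b)\in\mathcal L$ there is a $(\delta,s,\delta^{-\eta})$-set of $M$ numbers $x$ such that $(x,ax+b)$ lies within $10\delta$ of $\mathcal Z$. Then $\#\mathcal Z\ge M\delta^{-\phi_s(\tau)+\eps}$.
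\end{thm}

This is \cite[Theorem 4.1]{RW}, restated as \cite[Theorem 1.1]{OS}, after point--line duality. The line of slope $-x$ and intercept $ax+b$ passes through the point $(a,b)$, and all these lines lie in $O(\#\mathcal Z)$ dyadic $\delta$-tubes.

\section{Preliminaries on dimension and effective methods}

\subsection{Basic definitions}

Let $N_\delta(S)$ be the largest size of a $\delta$-separated subset of $S$. Packing dimension is the countably stable modification of upper box dimension $\ubdim$, which is itself finitely stable. Hence, if $u>\pdim E$, we may write
\begin{equation}\label{eq:exhaust}
E=\bigcup_jE_j,\qquad E_1\subseteq E_2\subseteq\cdots,\qquad E_j\subseteq B(0,j),\qquad\ubdim E_j<u.
\end{equation}
For $J\subseteq\N$, let $J(r):=\#(J\cap[1,r])$, and let $\mathcal C(J)$ be the compact set of all sums $\sum_{j\in J}e_j2^{-j}$ with $e_j\in\{0,1\}$. It is standard that $\hdim\mathcal C(J)$ and $\pdim\mathcal C(J)$ are the lower and upper limits of $J(r)/r$.

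Let $K^A(\xi\mid\omega)$ be the prefix-free Kolmogorov complexity of a finite object $\xi$ given a finite object $\omega$, relative to an oracle $A$. For $v\in\R^d$, let $v[r]:=2^{-r}\lfloor2^rv\rfloor$, taken in each coordinate. The effective dimensions of $v$ are
\[
\dim^A(v):=\liminf_{r\to\infty}\frac{K^A(v[r])}r\quad\text{and}\quad\Dim^A(v):=\limsup_{r\to\infty}\frac{K^A(v[r])}r.
\]
These agree with the usual definitions \cite{LS}, and they are invariant under invertible affine maps with rational coefficients. Logarithms are to base $2$.

\subsection{Some useful results}

We use the following facts about objects of length $O(r)$; see \cite{LV}. The constants do not depend on $A$ or $\omega$.
\begin{itemize}
\item \emph{Symmetry of information:}
\[
K^A(\xi,\xi'\mid\omega)=K^A(\xi\mid\omega)+K^A(\xi'\mid\xi,\omega)+O(\log r).
\]
\item At most $2^\kappa$ objects satisfy $K^A(\xi\mid\omega)\le\kappa$, and they can be enumerated from $A$, $\omega$, and $\kappa$.
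\item If a program of length $O(\log r)$ enumerates at most $M$ objects from $A$ and $\omega$, then each of them satisfies $K^A(\xi\mid\omega)\le\log M+O(\log r)$.
\end{itemize}

\begin{thm}[Point-to-set principle \cite{LL}]
For every $E\subseteq\R^n$,
\[
\hdim E=\min_A\sup_{z\in E}\dim^A(z)\quad\text{and}\quad\pdim E=\min_A\sup_{z\in E}\Dim^A(z).
\]
\end{thm}

An oracle attaining the second minimum is a \emph{packing oracle} for $E$. It remains one when more information is joined to it.

\section{Extension in all dimensions}

\subsection{The packing dimension bound for \texorpdfstring{$k$}{k}-planes}

We first rewrite Theorem \ref{thm:K} in terms of covering numbers.

\begin{lem}\label{lem:cover}
Let $C\ge1$, $\eps>0$, $0<\delta\le\lambda\le1$, and $G\subseteq B(0,C)\subset\R^n$. Let $\Lambda$ be a family of lines with $\delta/C$-separated directions. Suppose that the $C\delta$-neighborhood of each line in $\Lambda$ contains a $\delta/C$-separated subset of $G$ with at least $\lambda/(C\delta)$ points. Then
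\[
N_\delta(G)\gtrsim\delta^{\eps-1}\lambda^n\,\#\Lambda,
\]
with a constant depending only on $n$, $C$, and $\eps$.
\end{lem}

\begin{proof}
After discarding all but a fixed fraction of $\Lambda$, the directions are $2C\delta$-separated. Since $G$ is bounded, each line contains a unit segment that is within $C\delta$ of a fixed fraction of its points. Let $T$ be the $2C\delta$-tube about this segment, and let $Y(T)$ be the union of the disjoint balls of radius $\delta/(2C)$ about these points. Then $|Y(T)|\gtrsim\lambda|T|$, while $|\bigcup Y(T)|\lesssim\delta^nN_\delta(G)$. Now apply Theorem \ref{thm:K}.
\end{proof}

\begin{thm-nonum}[\ref{thm:main}, Restated]
Let $1\le k<n$, $s\in(k-1,k]$, and $E\subseteq\R^n$. Then $\pdim L_{k,s}(E)\le\pdim E+n(k-s)$.
\end{thm-nonum}

The equalities in the original statement follow because $E$ is then contained in its extension. The proof has three steps. We cut $L_{k,s}(E)$ into countably many pieces on which the hypothesis is uniform, replace each plane by a line, and use a projective map to turn separated points into separated directions.

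\begin{proof}
Fix $u>\pdim E$, $\sigma\in(k-1,s)$, and $\eps>0$, and take $E_j$ as in \eqref{eq:exhaust}.

\textbf{Decomposing the extension:} Let $F_j$ be the set of $z\in B(0,j)$ lying on some $k$-plane $V$ such that
\begin{equation}\label{eq:Fj}
N_\delta\big((E_j\cap V)\setminus B(z,1/j)\big)\ge\delta^{-\sigma}\qquad\text{for all }\delta<1/j.
\end{equation}
Suppose $z\in V$ and $\ddim(E\cap V)\ge s$. The sets $(E_i\cap V)\setminus B(z,1/i)$ increase to $(E\cap V)\setminus\{z\}$, and adding one point does not change lower box dimension. One of these sets therefore has lower box dimension greater than $\sigma$, so \eqref{eq:Fj} holds for all large $j$. Thus $L_{k,s}(E)\subseteq\bigcup_jF_j$.

It is enough to prove, for fixed $j$ and all small $\delta$, that
\begin{equation}\label{eq:compare}
N_\delta(E_j)\gtrsim\delta^\eps\lambda^nN_\delta(F_j),\qquad\text{where }\lambda:=\delta^{k-\sigma}.
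\end{equation}
Indeed, this gives $\ubdim F_j\le u+\eps+n(k-\sigma)$ for every $j$, and we may then let $\sigma\to s$, $\eps\to0$, and $u\to\pdim E$. From now on, constants may depend on $n$, $j$, and $\eps$.

\textbf{From planes to lines:} Let $z\in F_j$, with plane $V$. The set $V\cap B(0,j)$ is covered by the $\delta$-neighborhoods of $O(\delta^{1-k})$ lines through $z$. By \eqref{eq:Fj}, one such line $\ell_z$ has in its $\delta$-neighborhood a $\delta$-separated set $P_z\subseteq E_j\setminus B(z,1/j)$ with $\#P_z\gtrsim\lambda/\delta$.

Choose a $10n\delta$-separated set $Z\subseteq F_j$ with $\#Z\gtrsim N_\delta(F_j)$. After passing to a fixed fraction of $Z$ and permuting the axes, we may assume that the direction vector of each $\ell_z$ has its largest coordinate, in absolute value, in the last position. By pigeonholing, there is a height $h\in[-j,j]$ such that
\[
Z':=\{z\in Z:|z_n-h|\le\delta\}\quad\text{satisfies}\quad\#Z'\gtrsim\delta N_\delta(F_j).
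\]
For $z\in Z'$, write $\ell_z=\{(\zeta_z+tv_z,\,h+t):t\in\R\}$ with $\zeta_z,v_z\in\R^{n-1}$. The point $(\zeta_z,h)$ is within $\sqrt n\,\delta$ of $z$, so the $\zeta_z$ are bounded and $\delta$-separated. For small $\delta$, the points of $P_z$ and their nearest points on $\ell_z$ all lie in
\[
U:=\big\{p\in\R^n:|p|\le2j,\ |p_n-h|\ge1/(2j\sqrt n)\big\}.
\]

\textbf{From points to directions:} Consider the projective map
\[
\Pi(p',p_n):=\Big(\frac{p'}{p_n-h},\,\frac1{p_n-h}\Big).
\]
It maps $U$ onto a bounded set and is bi-Lipschitz there, with bounds that are uniform in $h$. It sends $(\zeta_z+tv_z,h+t)$ to $(v_z+t^{-1}\zeta_z,t^{-1})$, so it carries $\ell_z\cap U$ into a line with direction $(\zeta_z,1)$. These directions are $c\delta$-separated for some $c\gtrsim1$. Lemma \ref{lem:cover} therefore applies to these lines, with $G=\Pi(E_j\cap U)$ and the sets $\Pi(P_z)$. It gives
\[
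N_\delta(E_j)\gtrsim N_\delta(G)\gtrsim\delta^{\eps-1}\lambda^n\,\#Z'\gtrsim\delta^\eps\lambda^nN_\delta(F_j),
\]
which is \eqref{eq:compare}.
\end{proof}

If $s=k$, then $\sigma$ can be taken as close to $k$ as we like after $\eps$ has been fixed. This is why the exponent $K(\eps)$ mentioned in \S\ref{ss:inputs} suffices in that case.

\begin{cor-nonum}[\ref{cor:kakeya}, Restated]
Let $D\ne\varnothing$ be the set of directions of the lines $\ell$ with $\ddim(E\cap\ell)\ge s$. Then $\pdim D+1\le\pdim E+n(1-s)$.
\end{cor-nonum}

\begin{proof}
Take $u$, $\sigma$, $\eps$, and $E_j$ as above, with $k=1$. Let $D_j$ be the set of directions of lines $\ell$ such that $N_\delta(E_j\cap\ell)\ge\delta^{-\sigma}$ for all $\delta<1/j$. Then $D\subseteq\bigcup_jD_j$. Lemma \ref{lem:cover} gives $N_\delta(E_j)\gtrsim\delta^{\eps-1+n(1-\sigma)}N_\delta(D_j)$, so $\ubdim D_j+1\le u+\eps+n(1-\sigma)$.
\end{proof}

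\subsection{Necessity of the hypothesis on the slices}

Parallel planes already show that the hypothesis is necessary. The idea comes from Zindulka's theorem \cite{Zindulka} relating $\ddim$ to the packing dimension of products, and we prove the special case that we need.

\begin{prop-nonum}[\ref{prop:iff}, Restated]
A nonempty set $X\subseteq\R^k$ has $\ddim X=k$ if and only if extending isometric copies of $X$ in $\R^n$ to $k$-planes always preserves the packing dimension of their union.
\end{prop-nonum}

\begin{proof}
One direction is Theorem \ref{thm:main} with $s=k$. For the other, suppose $\ddim X<k$. Choose $\theta\in(0,1)$ and bounded sets $X_i$ increasing to $X$ with $\lbdim X_i<k-(k+2)\theta$. Choose integers $m_i>i\,m_{i-1}$ such that $X_i$ is covered by at most $2^{(k-(k+2)\theta)m_i}$ dyadic cubes of side $2^{-m_i}$. Let
\[
J:=\N\cap\bigcup_i\big((1-\theta)m_i,m_i\big]\quad\text{and}\quad B:=\mathcal C(J).
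\]
Then $\pdim B=\theta$, so $\pdim(\R^k\times B)=k+\theta$.

Fix $j$, and let $(1-\theta)m_i<r\le(1-\theta)m_{i+1}$ with $i\ge j$. Then
\[
\log N_{2^{-r}}(X_j)\le\big(k-(k+2)\theta\big)m_i+k\max\{r-m_i,0\}+O(1)\le kr-2\theta m_i+O(1),
\]
and $J(r)\le\theta m_i+m_{i-1}+1$. For large $i$ these add up to at most $kr$. Hence $\ubdim(X_j\times B)\le k$ for every $j$, and so $\pdim(X\times B)\le k$. The embeddings $x\mapsto(x,b,0,\dots,0)$ with $b\in B$ give the required family.
\end{proof}

\section{Extension in the plane}

In this section we identify the line $y=ax+b$ with the pair $\ell=(a,b)$.

\subsection{An effective Furstenberg estimate}

Our first task is to translate Theorem \ref{thm:RW} into a statement about complexity. Frostman conditions on complexity functions are used in a similar spirit in \cite{CS}. The following lemma extracts a Frostman set from an enumeration that contains one sufficiently complex point.

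\begin{lem}\label{lem:select}
Fix $d\in\{1,2\}$ and rationals $\tau,\eta>0$. Let $m$ be large and $\delta=2^{-m}$. Suppose that $\mathcal S\subseteq\delta\Z^d\cap[0,1)^d$ is enumerated from $A$ and $\omega$ by a program of length $O(\log m)$, and that some $v\in\mathcal S$ satisfies
\[
K^A(v[j]\mid\omega)\ge\tau j-\eta m\qquad(0\le j\le m).
\]
Then $\mathcal S$ contains a $(\delta,\tau,\delta^{-3\eta})$-set with exactly $M:=\lceil2^{K^A(v\mid\omega)-\eta m}\rceil$ elements.
\end{lem}

\begin{proof}
Let $\kappa=K^A(v\mid\omega)$ and $c_j=M2^{3\eta m-\tau j}$. Since $\kappa\ge\tau m-\eta m$, we have $c_j\ge2^{\eta m}\ge2$ for $j\le m$. Enumerate $\mathcal S$ without repetition. Accept a point unless doing so would put more than $c_j$ accepted points in a dyadic cube of side $2^{-j}$ for some $j\le m$. This procedure is specified by $O(\log m)$ bits. If it ever accepts $M$ points, these form the desired set. Suppose that it does not.

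If $v$ is accepted, then it belongs to an enumerated list of at most $M-1<2^{\kappa-\eta m}$ points. This gives $\kappa\le\kappa-\eta m+O(\log m)$, which is false for large $m$.

If $v$ is rejected, then for some $j$ the dyadic cube of side $2^{-j}$ containing $v$ holds more than $c_j-1\ge c_j/2$ accepted points. The cubes with this property can be enumerated, and there are at most $2M/c_j$ of them. Hence $K^A(v[j]\mid\omega)\le\tau j-3\eta m+O(\log m)$, which is also false.
\end{proof}

\begin{lem}\label{lem:block}
For rationals $s\in(0,1]$, $\tau\in(0,2]$, and $\eps>0$ there is $\eta>0$ such that the following holds for all large $m$, uniformly in $A$ and $\omega$. Let $\ell=(a,b)\in[0,1)^2$, $x\in[0,1)$, and $z=(x,ax+b)$. Suppose that for $0\le j\le m$,
\[
K^A(\ell[j]\mid\omega)\ge\tau j-\eta m\quad\text{and}\quad K^A(x[j]\mid\ell[m],\omega)\ge sj-\eta m.
\]
Then
\[
K^A(\ell[m]\mid z[m],\omega)\le K^A(\ell[m]\mid\omega)-(\phi_s(\tau)-\eps)m.
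\]
\end{lem}

\begin{proof}
Choose a rational $\eta<\eps/3$ such that Theorem \ref{thm:RW} holds with $3\eta$ and $\eps/3$ in place of $\eta$ and $\eps$. Let $\delta=2^{-m}$ and
\[
\mathcal Z:=\{p\in\delta\Z^2:K^A(p\mid\omega)\le K^A(z[m]\mid\omega)\}.
\]
For $(a',b')\in\delta\Z^2\cap[0,1)^2$, let $X(a',b')$ be the set of $x'\in\delta\Z\cap[0,1)$ such that $(x',a'x'+b')$ is within $10\delta$ of $\mathcal Z$. This set can be enumerated from $A$, $\omega$, $(a',b')$, and $O(\log m)$ further bits. Since $x[m]\in X(\ell[m])$, Lemma \ref{lem:select} shows that $X(\ell[m])$ contains a $(\delta,s,\delta^{-3\eta})$-set of size
\[
M=\big\lceil2^{K^A(x[m]\mid\ell[m],\omega)-\eta m}\big\rceil.
\]

Let $\mathcal S$ be the set of all $(a',b')$ for which $X(a',b')$ contains a $(\delta,s,\delta^{-3\eta})$-set of size $M$. It can be enumerated from $A$, $\omega$, and $O(\log m)$ bits, and it contains $\ell[m]$. By Lemma \ref{lem:select} again, it contains a $(\delta,\tau,\delta^{-3\eta})$-set. Theorem \ref{thm:RW} now yields
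\[
K^A(z[m]\mid\omega)\ge\log\#\mathcal Z\ge K^A(x[m]\mid\ell[m],\omega)+\big(\phi_s(\tau)-\tfrac23\eps\big)m.
\]
Given $\ell[m]$, the point $z[m]$ is determined by $x[m]$ up to $O(1)$ choices. We may therefore replace $x[m]$ by $z[m]$ on the right at a cost of $O(\log m)$. Symmetry of information finishes the proof.
\end{proof}

\subsection{The packing dimension bound for \texorpdfstring{$s$}{s}-Hausdorff extensions}

Fix an oracle $A$ and a line $\ell=(a,b)\in[0,1)^2$. For $\lambda>0$, put
\[
f(j):=K^A(\ell[j])\quad\text{and}\quad\Gamma_\lambda(r):=\min_{0\le j\le r}\big(f(j)+\lambda(r-j)\big).
\]
The next proposition bounds the complexity of a point on $\ell$ at every precision, with no assumption on $f$. For $s=1$ it reduces to the key lower bound in \cite{BF}.

\begin{prop}\label{prop:lower}
Let $s\in(0,1]$ be rational, let $x\in[0,1)$ satisfy $\dim^{A,\ell}(x)\ge s$, and let $z=(x,ax+b)$. Then
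\[
K^A(z[r])\ge sr+\tfrac12\Gamma_s(r)+\tfrac12\Gamma_{2-s}(r)-o(r).
\]
\end{prop}

\begin{proof}
Fix a large integer $H$, and let $r$ be large in terms of $H$.

\textbf{Partitioning $[0,r]$:} Let $\tau_i=i/H$. Put $r_0=0$ and $r_{2H+1}=r$. For $1\le i\le2H$, let $r_i$ minimize $f(j)-\tau_ij$ over $0\le j\le r$. Adding the inequalities that define two minimizers shows that $r_i\le r_{i+1}$. Let $m_i=r_{i+1}-r_i$. By minimality,
\begin{align}
f(r_i+j)-f(r_i)&\ge\tau_ij&&(1\le i\le2H,\ 0\le j\le m_i),\label{eq:frostman}\\
f(r_{i+1})-f(r_i)&\le(\tau_i+1/H)m_i&&(0\le i<2H).\label{eq:chord}
\end{align}
Given $\lambda\in(0,2]$, let $\nu$ be the least index with $\tau_\nu\ge\lambda$. Summing \eqref{eq:chord} over $i<\nu$ gives
\[
\sum_{i=0}^{2H}\min\{\tau_i,\lambda\}m_i\ge f(r_\nu)-f(0)-\frac rH+\lambda(r-r_\nu)\ge\Gamma_\lambda(r)-\frac rH-O(1).
\]
Hence, by \eqref{eq:phi},
\begin{equation}\label{eq:sumphi}
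\sum_{i=0}^{2H}\phi_s(\tau_i)m_i\ge\tfrac12\Gamma_s(r)+\tfrac12\Gamma_{2-s}(r)-\frac rH-O(1).
\end{equation}

\textbf{Estimating one block:} We claim that for each $i$,
\begin{equation}\label{eq:oneblock}
\begin{split}
K^A\big(\ell[r_{i+1}]\mid\ell[r_i],z[r]\big)\le{}&f(r_{i+1})-f(r_i)-\phi_s(\tau_i)m_i\\
&+\frac{m_i}H+\frac r{H^2}+O(\log r).
\end{split}
\end{equation}
If $i=0$ or $m_i<r/H^2$, this follows from symmetry of information, since $\phi_s(0)=0$ and $\phi_s\le1$. Otherwise, put $q=r_i$, $m=m_i$, and $\omega=\ell[q]$, and rescale:
\[
\ell'=(a',b'):=2^q(\ell-\ell[q])\in[0,1)^2,\qquad z':=(x,a'x+b').
\]
Given $\omega$ and the precisions, $\ell'[j]$ and $\ell[q+j]$ determine each other. For $j\le m$, \eqref{eq:frostman} and the hypothesis on $x$ give
\begin{align*}
K^A(\ell'[j]\mid\omega)&\ge\tau_ij-O(\log r),\\
K^A(x[j]\mid\ell'[m],\omega)&\ge K^{A,\ell}(x[j])-O(\log r)\ge sj-o(r).
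\end{align*}
Since $m\ge r/H^2$ and there are only finitely many $\tau_i$, Lemma \ref{lem:block} applies with $\eps=1/H$ once $r$ is large. It gives
\[
K^A(\ell'[m]\mid z'[m],\omega)\le f(r_{i+1})-f(r_i)-(\phi_s(\tau_i)-1/H)m+O(\log r).
\]
Now $a'x+b'=2^q\big((ax+b)-a[q]x-b[q]\big)$ and $q+m\le r$. Thus $z[r]$ and $\omega$ determine $z'[m]$ up to $O(1)$ choices, and \eqref{eq:oneblock} follows.

\textbf{Adding the blocks:} Summing \eqref{eq:oneblock} over $i$ and using \eqref{eq:sumphi}, we get
\[
K^A(\ell[r]\mid z[r])\le K^A(\ell[r])-\tfrac12\Gamma_s(r)-\tfrac12\Gamma_{2-s}(r)+\frac{5r}H+O_H(\log r).
\]
By symmetry of information, the same inequality holds with $\ell$ and $z$ interchanged. Finally, $K^A(z[r]\mid\ell[r])\ge K^{A,\ell}(x[r])-O(\log r)\ge sr-o(r)$. As $H$ was arbitrary, the proposition follows.
\end{proof}

\begin{thm-nonum}[\ref{thm:plane}, Restated]
Let $s\in(0,1]$, let $E\subseteq\R^2$ satisfy $L_s^{\rm H}(E)\ne\varnothing$, and put $w=\pdim E-s$. Then \eqref{eq:plane1} holds, and \eqref{eq:plane2} holds if $w<s/2$. In particular, $\pdim L_s^{\rm H}(E)\le\pdim E+\frac32(1-s)$.
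\end{thm-nonum}

\begin{proof}
Let $A$ be a packing oracle for $E$, let $\ell$ be a line with $\hdim(E\cap\ell)\ge s$, and let $\sigma\in(0,s)$ be rational. By the point-to-set principle, some $z\in E\cap\ell$ has $\dim^{A,\ell}(z)>\sigma$. After an invertible affine change of coordinates with integer coefficients, we may assume that $\ell=(a,b)\in[0,1)^2$ and $z=(x,ax+b)$ with $x\in[0,1)$. Then $\dim^{A,\ell}(x)>\sigma$. Put
\[
t:=\limsup_{r\to\infty}\frac{\Gamma_1(r)}r\quad\text{and}\quad w_\sigma:=\pdim E-\sigma\ge\Dim^A(z)-\sigma.
\]

\textbf{Upper bound for arbitrary points of $\ell$:} As in \cite{BF}, any $z^*=(x^*,y^*)\in\ell$ is described to precision $r$ by $\ell[j]$, by $x^*[r]$, and by $r-j+O(1)$ further digits of $y^*$. Minimizing over $j$ gives $K^A(z^*[r])\le r+\Gamma_1(r)+O(\log r)$. Hence
\begin{equation}\label{eq:upper}
\Dim^A(z^*)\le1+t.
\end{equation}

\textbf{Lower bound for $z$ at the same precision:} Since $f\ge0$, we have $\Gamma_\sigma\ge\sigma\Gamma_1$. Also $\Gamma_{2-\sigma}\ge\Gamma_1$. Proposition \ref{prop:lower} therefore gives
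\begin{equation}\label{eq:same}
w_\sigma\ge\frac{1+\sigma}2\,t.
\end{equation}

\textbf{Lower bound for $z$ at a later precision:} Given $r$, let $r'=r+\lceil\frac{1-\sigma}\sigma\Gamma_1(r)\rceil$. For $j\le r$,
\[
f(j)+\sigma(r'-j)\ge\sigma\big(f(j)+r-j\big)+(1-\sigma)\Gamma_1(r)\ge\Gamma_1(r).
\]
For $r<j\le r'$, we have $f(j)\ge f(r)-O(\log r)\ge\Gamma_1(r)-O(\log r)$. Thus $\Gamma_{2-\sigma}(r')\ge\Gamma_\sigma(r')\ge\Gamma_1(r)-O(\log r)$, and Proposition \ref{prop:lower} gives $K^A(z[r'])\ge\sigma r'+\Gamma_1(r)-o(r)$. Divide by $r'$ and let $r\to\infty$ along a sequence with $\Gamma_1(r)/r\to t$. This yields
\begin{equation}\label{eq:later}
w_\sigma\ge\frac{\sigma t}{\sigma+(1-\sigma)t}.
\end{equation}

Solve \eqref{eq:same} and \eqref{eq:later} for $t$, substitute in \eqref{eq:upper}, and let $\sigma\to s$. The resulting bounds on $\Dim^A(z^*)$ do not depend on $\ell$, so the point-to-set principle gives \eqref{eq:plane1} and \eqref{eq:plane2}. Lastly, the extension has dimension at most $2$, so
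\[
\pdim L_s^{\rm H}(E)-\pdim E\le1-s+\min\Big\{1,\frac{2w}{1+s}\Big\}-w.
\]
The right side is largest at $w=\frac{1+s}2$, where it equals $\frac32(1-s)$.
\end{proof}

\section{Sharpness and related problems}

\subsection{A family of examples}

The usual small Furstenberg sets \cite{Wolff} are built from Szemer\'edi--Trotter grids. A grid looks two-dimensional at coarse scales, so it is of no direct use for packing dimension. We spread the grid over many scales by using periodic sets of binary digits. Almost regular examples at a single scale were found by Orponen and Ren \cite{OR}, and widely separated blocks of digits are used in \cite{BF}. Here we also have to change the period infinitely often, and we delay the branching of the lines.

\begin{lem}\label{lem:example}
Let $n\ge2$, $0<\rho\le1$, $0<\sigma<\tau\le1$, and $0<c<1$. Put
\[
\beta=\frac{\sigma+\tau}2,\qquad t=\tau(1-c),\qquad w=\frac t{c+t/\beta}<\beta.
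\]
There are a compact set $E\subset\R^n$ and a family $\Lambda$ of lines such that $\hdim(E\cap\ell)\ge\rho\sigma$ and $\pdim(E\cap\ell)\ge\rho$ for every $\ell\in\Lambda$, and
\[
\pdim E\le\max\{\rho,\ \rho\sigma+(n-1)w\},\qquad\pdim\bigcup\Lambda\ge1+(n-1)t.
\]
\end{lem}

\begin{proof}
\textbf{Choosing the digits:} Let $\alpha=(\tau-\sigma)/2$, so that $\alpha+\sigma=\beta$ and $\alpha+\beta=\tau$. Fix an integer $p_1>\max\{1/\sigma,1/c\}$, and put $p_{i+1}=p_i^4$, $R_i=p_i^2$, $T_i=p_i^3$, and $T_0=0$. For $\theta\in(0,1)$, let
\[
P_i(\theta):=\N\cap\bigcup_{h\ge0}\big(hp_i,(h+\theta)p_i\big],
\]
where $h$ runs over the integers. Then $P_i(\alpha)+P_i(\sigma)\subseteq P_i(\beta)$. The set $Q=\{j\in\N:\lfloor\rho j\rfloor>\lfloor\rho(j-1)\rfloor\}$ has $\rho l+O(1)$ elements in every interval of length $l$. Define
\begin{gather*}
J_x:=Q\cap\bigcup_i\big(P_i(\sigma)\cap(T_{i-1},T_i]\big),\\
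J_a:=\bigcup_i\big(P_i(\alpha)\cap(cR_i,R_i]\big),\qquad J_b:=\bigcup_i\big(P_i(\beta)\cap(cR_i,R_i]\big).
\end{gather*}
Since $T_{i-1}<\sigma p_i$, all earlier digits fit into the first period of stage $i$:
\begin{equation}\label{eq:fit}
J_x\cap[1,T_i]\subseteq P_i(\sigma).
\end{equation}

We have $J_x(r)\le\rho r$ for all $r$. If $\sigma p_i\le r\le T_i$, then $T_{i-1}=o(r)$, and so $J_x(r)=\rho\,\#(P_i(\sigma)\cap[1,r])+o(r)$. This is at least $\rho\sigma r-o(r)$. It equals $\rho r+o(r)$ at $r=\sigma p_i$, and it equals $\rho\sigma r+o(r)$ for $r\ge cR_i$. On the remaining range $(T_{i-1},\sigma p_i]$, the set $J_x$ has density $\rho\ge\rho\sigma$. It follows that $\hdim\mathcal C(J_x)=\rho\sigma$ and $\pdim\mathcal C(J_x)=\rho$.

Let $\Lambda$ consist of the lines
\[
x\mapsto(x,\,a_1x+b_1,\dots,a_{n-1}x+b_{n-1}),\qquad a_\nu\in\mathcal C(J_a),\quad b_\nu\in\mathcal C(J_b),
\]
and let $E$ be the set of their points with $x\in\mathcal C(J_x)$. Each line in $\Lambda$ meets $E$ in a set containing a similar copy of $\mathcal C(J_x)$.

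\textbf{Upper bound for $E$:} Let $T_{i-1}<r\le T_i$. There are $2^{J_x(r)}$ choices for $x[r]$. Fix one, and consider one coordinate $ax+b$. The digits of $a$ and $b$ from stages before $i$ can be chosen in at most $4^{R_{i-1}}=2^{o(r)}$ ways, and we fix them too. The digits from later stages contribute $O(2^{-r})$. It remains to cover the values of
\[
y:=\tilde a\,x[r]+\tilde b
\]
by intervals of length $2^{-r}$, where $\tilde a$ and $\tilde b$ are formed from the digits of stage $i$.

If $r\le cR_i$, then $y=O(2^{-r})$, so $N_{2^{-r}}(E)\le2^{\rho r+o(r)}$.

If $r>cR_i$, we count in two ways. First, there are $2^{tR_i+o(r)}$ pairs $(\tilde a,\tilde b)$. Second, multiplying out gives $y=\sum_je_j2^{-j}$ with integers $0\le e_j\le j$. By \eqref{eq:fit}, $e_j=0$ unless $j\in P_i(\beta)$ and $j>cR_i$. The terms with $j>r$ contribute at most $(r+2)2^{-r}$. The other terms form at most $r/p_i+1$ runs of consecutive indices, of total length $\beta(r-cR_i)+o(r)$. The sum over a run of length $l$ takes at most $r2^l$ values. Since $(r/p_i+1)\log r=o(r)$, we can cover the values of $y$ by $2^{\beta(r-cR_i)+o(r)}$ intervals.

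The definition of $w$ ensures that $\min\{tR_i,\ \beta(r-cR_i)\}\le wr$. Taking all $n-1$ coordinates into account, we get $N_{2^{-r}}(E)\le2^{(\rho\sigma+(n-1)w)r+o(r)}$. This proves the bound on $\pdim E$.

\textbf{Lower bound for $\bigcup\Lambda$:} Let $A$ be a packing oracle for $\bigcup\Lambda$ that computes $J_a$ and $J_b$. Choose $\ell_\nu=(a_\nu,b_\nu)$ in turn, with free digits that are Martin-L\"of random relative to $A_\nu:=(A,\ell_1,\dots,\ell_{\nu-1})$. Choose $x\in[0,1)$ random relative to $A$ and all the $\ell_\nu$, and put $y_\nu=a_\nu x+b_\nu$. For $j\le r=R_i$,
\[
K^{A_\nu}(\ell_\nu[j])\ge J_a(j)+J_b(j)-O(\log r)\ge\tau(j-cr)-o(r).
\]
Since $\tau\le1$, the function $\Gamma_1$ associated with $A_\nu$ and $\ell_\nu$ satisfies $\Gamma_1(r)\ge tr-o(r)$. Proposition \ref{prop:lower} with $s=1$ and symmetry of information then give
\[
K^{A_\nu}(y_\nu[r]\mid x[r])\ge tr-o(r).
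\]
Now $A_\nu$ and $x[r]$ determine $y_1[r],\dots,y_{\nu-1}[r]$ up to $O(1)$ choices. So the point $z=(x,y_1,\dots,y_{n-1})\in\bigcup\Lambda$ satisfies
\[
K^A(z[r])\ge K^A(x[r])+\sum_{\nu=1}^{n-1}K^{A_\nu}(y_\nu[r]\mid x[r])-O(\log r)\ge\big(1+(n-1)t\big)r-o(r)
\]
for $r=R_i$. The point-to-set principle completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The upper bounds are Theorems \ref{thm:main} and \ref{thm:plane}. For the lower bounds, apply Lemma \ref{lem:example} with $\tau=1$, $\rho\in(s,1]$, and $\sigma=s/\rho$. Taking the union of the resulting sets over $c=\frac12,\frac13,\dots$, we obtain $E\subset\R^n$ with
\[
\pdim L_s^{\rm H}(E)=n\quad\text{and}\quad\pdim E\le\max\Big\{\rho,\ s+(n-1)\frac{1+s/\rho}2\Big\}.
\]
Take $\rho=1$. If $n\ge3$, or if $n=2$ and $s\ge\frac13$, the maximum is the second term, which equals $n-\frac{n+1}2(1-s)$. This proves (a) and (c). For (b), take $n=2$ and $\rho=u_s\in(\frac12,1)$. Then $2\rho^2=(1+2s)\rho+s$, so both terms equal $u_s$.

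For (d), take $n=2$, $\rho=\tau=1$, and $\sigma=s$ in Lemma \ref{lem:example}. Then $t=1-c$ and
\[
\frac1w=\frac1t+\gamma,\qquad\text{where }\gamma:=\frac{1-s}{1+s}.
\]
As $c$ ranges over $(0,1)$, $w$ takes every value in $(0,\frac{1+s}2)$. Choosing $w=u-s$ gives $\pdim E\le\max\{1,u\}=u$ and $t=w/(1-\gamma w)$, as claimed. It remains to check that $t>\max\{w,2w-s\}$ when $s\ge\sqrt2-1$. Clearly $t>w$, and
\[
(1-\gamma w)\big(t-(2w-s)\big)=2\gamma\Big(\frac{1+s}2-w\Big)\Big(\frac s{1-s}-w\Big).
\]
The right side is positive, because $\frac s{1-s}\ge\frac{1+s}2$ when $s\ge\sqrt2-1$.
\end{proof}

\subsection{\texorpdfstring{$s$}{s}-packing extensions}

Bushling and Fiedler \cite{BF} ask how much $L_s^{\rm P}$ can increase the dimension of a planar set, and they show that the increase can be at least $1$. Lemma \ref{lem:example} gives the exact answer for packing dimension.

\begin{eg}[The largest increase under $L_s^{\rm P}$]
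Let $0<s\le1$ and $s\le u\le2$. Apply Lemma \ref{lem:example} with $n=2$, $\rho=s$, small $\sigma$, and $\tau=\min\{1,2u-3\sigma\}$. Then $\rho\sigma+\beta\le u$. The union of these sets along a sequence with $\sigma,c\to0$ is a set $E$ with
\[
\pdim E\le u\quad\text{and}\quad\pdim L_s^{\rm P}(E)\ge\min\{2,\,2u+1\}.
\]
This matches the two-point bound $2\pdim E+1$ of \cite{BF}. Since $L_s^{\rm P}(E)$ is empty when $\pdim E<s$, we conclude that
\[
\sup_{E\subseteq\R^2}\big(\pdim L_s^{\rm P}(E)-\pdim E\big)=\min\{\tfrac32,\,2-s\}.
\]
For Hausdorff dimension the supremum is $2$. To see this, let $E\subset\R^2$ be a dense $G_\delta$ set of Hausdorff dimension $0$. By the Kuratowski--Ulam theorem in polar coordinates, every point of the plane lies on a line in which $E$ is comeager. A comeager subset of a line has packing dimension $1$, so $L_s^{\rm P}(E)=\R^2$.
\end{eg}

\subsection{Remaining problems}\label{ss:open}

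The results above are optimal for full-dimensional slices, but three questions remain for $s<1$.

First, we have not determined $\Delta_2(s)$ for $s<\frac13$, although the two bounds in Theorem \ref{thm:sharp}(b) differ by less than $0.03$. Our loss comes from \eqref{eq:fit}: the construction matches the upper bound only when the slices have packing dimension $1$, which is too large once $\frac{1+3s}2<1$.

Second, we do not know the best bound for $\pdim L_s^{\rm H}(E)$ when $s<\pdim E<\frac{1+3s}2$. For $s=\frac12$ and $\pdim E=1$, it lies between $\frac85$ and $\frac53$.

Third, for $n\ge3$ we expect $\Delta_n(s)=\frac{n+1}2(1-s)$, in line with the two-ends Furstenberg conjecture of Wang and Wu \cite{WW}. We have proved only the lower bound.

\end{document}
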